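\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
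\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Superelliptic Jacobians of large exponent]{A uniform Mumford--Tate theorem for superelliptic Jacobians of large exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J$ be the Jacobian of the curve $y^\ell=f(x)$, where $f$ is a separable polynomial of degree $r$ over a number field $K$. We determine the endomorphism algebra of $J$ and prove the Mumford--Tate conjecture for $J$, for every such $f$, once the prime $\ell$ exceeds a bound depending only on $r$ and $[K:\QQ]$. In fact the bound depends on $K$ only through its ramification at one auxiliary prime. Outside an explicit proper Zariski closed set of polynomials, the Hodge group is the full unitary group, and the Hodge and Tate conjectures hold for all powers of $J$.
\end{abstract}
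\maketitle

\section{Introduction}

Let $f$ be a separable polynomial of degree $r$ over a number field $K$, and let $\ell\nmid r$ be a prime. The Jacobian $J$ of the superelliptic curve
\[
C: y^\ell=f(x)
\]
has dimension $\frac12(\ell-1)(r-1)$ and admits multiplication by $\ZZ[\zeta_\ell]$. The usual way to show that a given $J$ has no further structure is to assume that $f$ has a large Galois group. Under such hypotheses Zarhin computed the endomorphism ring \cite{Za1,Za2}, and Xue and Zarhin computed the Hodge group \cite{XZ}. Garnek \cite{Ga} described the image of the $\ell$-adic representation, and deduced the Hodge, Tate and Mumford--Tate conjectures, when $\Gal(f)$ is $2$-transitive and the discriminant of $f$ has a suitable simple prime factor. These are sufficient conditions. They say nothing about, for instance, a polynomial with rational roots, and they leave open the following question.

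\begin{question}\label{q}
For exactly which $f$ does $J$ have additional endomorphisms, or a Galois image of smaller dimension than the generic one?
\end{question}

There is one visible source of endomorphisms. For $\xi\in\ol\QQ^\times$, each irreducible factor of $f(x)-\xi f(x')$, together with the equation $y=\xi^{1/\ell}y'$, defines a correspondence on $C$. Let $\nu_f(\xi)$ be the number of irreducible factors over $\ol\QQ$, and put
\[
\kappa(f):=\sum_{\xi\in\ol\QQ^\times}\big(\nu_f(\xi)-1\big).
\]
This sum is finite, and $\kappa(f)\ge1$ because $x-x'$ divides $f(x)-f(x')$. The correspondences give a commutative $\QQ$-algebra $\mc H(f)$ of dimension $\kappa(f)$, independent of $\ell$, which acts on $J$ up to isogeny (Lemma~\ref{lem:hecke}). We call $f$ \textbf{exceptional} if $\kappa(f)>1$. Odd polynomials and non-trivial composites are examples. Only $\xi$ with $\xi^{(r-1)!}=1$ contribute to $\kappa(f)$, and reducibility is a closed condition. So the exceptional polynomials form a Zariski closed set, which is proper by Example~\ref{ex}.

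We show that for large $\ell$ there is no other source. The main point is that the meaning of ``large'' does not depend on $f$.

\begin{setup}\label{setup}
Fix integers $r\ge3$ and $e\ge1$ and a prime $p$. Let $K$ be a number field having a place above $p$ of ramification index at most $e$, and let $f\in K[x]$ be separable of degree $r$. For a prime $\ell>\max(r,p)$, let $J$ be the Jacobian of $y^\ell=f(x)$ and let $E:=\QQ(\zeta_\ell)$.
\end{setup}

Taking $p=2$ and $e=n$ covers all number fields of degree at most $n$. Taking $p=2$ and $e=1$ covers all number fields of odd discriminant, whatever their degree. Endomorphisms are always taken over $\ol\QQ$.

\begin{theorem}\label{thm:end}
There is a constant $\ell_0=\ell_0(r,p,e)$ such that, for all primes $\ell\ge\ell_0$ and all $K$ and $f$ as in Setup~\ref{setup},
\[
\End(J)\otimes\QQ=E\otimes_\QQ\mc H(f).
\]
In particular, $\End(J)=\ZZ[\zeta_\ell]$ if and only if $f$ is not exceptional.
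\end{theorem}

The Mumford--Tate conjecture asserts that, for every prime $\ell'$, the identity component of the Zariski closure of the $\ell'$-adic Galois image of $J$ is $\MT(J)\otimes\QQ_{\ell'}$.

\begin{theorem}\label{thm:mt}
The constant $\ell_0(r,p,e)$ can be chosen so that, for all primes $\ell\ge\ell_0$ and all $K$ and $f$ as in Setup~\ref{setup}, the Mumford--Tate conjecture holds for $J$. If $f$ is not exceptional, the Hodge group $\Hg(J)$ is the full unitary group of the $E$-vector space $H_1(J,\QQ)$.
\end{theorem}

Together these theorems answer Question~\ref{q} for $\ell\ge\ell_0$. For a family of abelian varieties over a curve, Cadoret and Tamagawa \cite{CT} proved that the Galois image drops in dimension at only finitely many points of bounded degree. Over a base of higher dimension it is not known in general whether such points can be Zariski dense. For the superelliptic family with $\ell\ge\ell_0(r,2,n)$, the points of degree at most $n$ where this happens are exactly those of the exceptional locus.

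\begin{corollary}\label{cor}
Keep Setup~\ref{setup} and let $\ell\ge\ell_0$.
\begin{enumerate}[(1)]
\item If $f$ is not exceptional, then the Hodge and Tate conjectures hold for all powers of $J$.
\item Granting the main theorems of the recent preprints \cite{O1,O2}, the same is true for exceptional $f$.
\end{enumerate}
\end{corollary}

Those two preprints are used nowhere else. Our proof does not give an explicit value of $\ell_0$, and we do not know whether the hypothesis on ramification can be dropped.

The proof takes place at the auxiliary prime $p$. The eigenspaces of $H^1_{\rm dR}(C)$ are indexed by the fractions $\alpha=j/\ell$. Each carries a natural full flag, and the position of $\alpha$ in $\RR$ decides which step of the flag is the Hodge filtration. The crystalline Frobenius, on the other hand, is governed by the position of $\alpha$ in $\ZZ_p$. For large $\ell$ these two positions are nearly independent, and this forces endomorphisms to preserve the entire flag. That is a purely algebraic condition, which we analyse by the Mellin transform.

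Several ingredients come from elsewhere. The continuity of Frobenius in the exponent is Dwork's Boyarsky principle \cite{Dw,Ke}; we prove the version we need, in which the roots of $f$ may collide modulo $p$. Uniformity in $f$ comes from a Noetherian argument modelled on the Bautin ideal, cf.\ \cite{FY}. The algebraic Mellin transform is that of \cite{LS}. The comparison of Frobenius with a varying Hodge filtration is also central to \cite{LV}.

\begin{example}\label{ex}
Let $f=x^r+ax+b$ be separable with $ab\ne0$. Its critical points are simple and its critical values are distinct, so the cover $f$ has monodromy group $S_r$. The critical values have sum $(r-1)b\neq0$, so no $\xi\ne1$ permutes them. Hence $\kappa(f)=1$ by \eqref{eq:nu} below. Thus, for $\ell\ge\ell_0(r,2,1)$, the Jacobian of every such curve $y^\ell=x^r+ax+b$ over $\QQ$ has endomorphism ring $\ZZ[\zeta_\ell]$ and satisfies the Hodge, Tate and Mumford--Tate conjectures. At the other extreme, $\kappa(x^r-1)=\kappa(x^r-x)=r-1$, and these two Jacobians have complex multiplication.
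\end{example}

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} describes the de Rham cohomology of $C$, the algebra $\mc H(f)$ and the Frobenius at $p$. Section~\ref{sec:cont} proves a continuation result for functions of the exponent. In Section~\ref{sec:centralizer} we use it to compute the centralizer of $E$ in $\End(J)\otimes\QQ$. Section~\ref{sec:end} completes the proof of Theorem~\ref{thm:end}, and Section~\ref{sec:mt} proves Theorem~\ref{thm:mt} and Corollary~\ref{cor}.

\section{Preliminaries}\label{sec:prelim}

We keep Setup~\ref{setup} and put
\[
d:=r-1,\qquad M:=d!,\qquad \mc Q_\ell:=\tfrac1\ell\ZZ\smallsetminus\ZZ,\qquad \mc Q:=\bigcup_{\ell>\max(r,p)}\mc Q_\ell,
\]
the union being over primes. Fix embeddings of $\ol\QQ$ into $\CC$ and $\ol\QQ_p$, and embed $K$ in $\ol\QQ$ so as to induce the given place. We write $|\cdot|$ for the $p$-adic absolute value and $|\cdot|_\infty$ for the real one. Let $C^\circ\subset C$ be the open set where $y\ne0,\infty$.

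\subsection*{De Rham cohomology}
For a polynomial $g$ over a field $\Bbbk$ of characteristic zero and $\alpha\in\Bbbk$, put
\[
H_\alpha(g):=\Bbbk[x,1/g]\,g^{-\alpha}\,\mathrm dx\ \big/\ \mathrm d\big(\Bbbk[x,1/g]\,g^{-\alpha}\big).
\]
Here $g^{-\alpha}$ is a symbol obeying the usual rules, so $H_{\alpha+n}(g)=H_\alpha(g)$ for $n\in\ZZ$.

\begin{lemma}\label{lem:basis}
If $r\alpha\notin\ZZ$, the forms $x^{i-1}f^{-\alpha}\mathrm dx$, $1\le i\le d$, are a basis of $H_\alpha(f)$. For $n\ge0$, the basis attached to $\alpha+n$ is expressed in this one by rational functions of $\alpha$, with poles in $\frac1r\ZZ$ and with degrees bounded in terms of $r$ and $n$.
\end{lemma}
\begin{proof}
We have $\mathrm d(\theta f^{1-n-\alpha})=(\theta'f+(1-n-\alpha)\theta f')f^{-n-\alpha}\mathrm dx$. For $n\ge1$ this lets us lower the power of $f$ in a denominator, since $f$ and $f'$ are coprime. For $n=0$ and $\theta=x^m$ it lets us remove a term of degree $m+d$, after dividing by $m+r(1-\alpha)$. So the given forms span, with coefficients as stated. The twisted de Rham complex has no $H^0$ and has Euler characteristic $1-r$, so $\dim H_\alpha(f)=d$.
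\end{proof}

For $0\le k\le d$, let $F_k(\alpha)\subset H_\alpha(f)$ be the span of the first $k$ of these forms. Thus the single space $H_\alpha(f)$ carries a flag $F_\bullet(\alpha+n)$ for every $n\in\ZZ$.

For $\alpha=j/\ell\in\mc Q_\ell$ we read $f^{-\alpha}$ as $y^{-j}$. The spaces $H_\alpha(f)$ are then the eigenspaces of $E$ in $H^1_{\rm dR}(C)$. For $0<j<\ell$ the form $x^{i-1}y^{-j}\mathrm dx$ is regular on the affine curve and has order $rj-\ell i-1$ at infinity. Therefore, for $0\le k\le d$,
\begin{equation}\label{eq:hodge}
F_k(\alpha)\text{ is the holomorphic part of }H_\alpha(f)\quad\text{if}\quad \frac kr<\alpha<\frac{k+1}r .
\end{equation}

Let $\mc E(f)$ be the centralizer of $E$ in $\End(J)\otimes\QQ$. For $\alpha\in\mc Q_\ell$, its image in $\End H_\alpha(f)$ spans a semisimple subalgebra $\mc E_\alpha(f)$ of dimension $\dim_E\mc E(f)$.

\subsection*{The algebra $\mc H(f)$}
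Let $X:=\{x:f(x)\neq0\}$ and $P:=f^M$. Both $f$ and $P$ are finite maps $X\to\GG_m$. Over $\CC$ we have decompositions of sheaves
\[
f_*\QQ=\QQ\oplus\mc V,\qquad P_*\QQ=[M]_*\QQ\oplus\mc W,\qquad \mc W:=[M]_*\mc V,
\]
where $[M]$ is the $M$-th power map. Each of these sheaves is the direct image of a local system with finite monodromy on a dense open subset of $\GG_m$. We define $\mc H(f):=\End(\mc W)$.

\begin{lemma}\label{lem:hecke}
Assume that $\ell>rM$.
\begin{enumerate}[(1)]
\item $\mc H(f)$ is a product of subfields of $\QQ(\zeta_{rM})$ and has dimension $\kappa(f)$. The sheaf $\mc W_\CC$ is a sum of $\kappa(f)$ non-isomorphic irreducible constituents $\mc W_a$, indexed by the characters $a$ of $\mc H(f)$.
\item $E\otimes\mc H(f)$ embeds in $\mc E(f)$.
\item For $\gamma\in\mc Q_\ell$, the $a$-part of $H_{M\gamma}(f)$ has dimension $w_a\ge1$, independent of $\gamma$. Its holomorphic part has dimension $n_a(\gamma)$, where $n_a$ is a function on $\RR/\ZZ$ which is locally constant outside $\frac1{rM}\ZZ$. On each interval $(\frac bM,\frac{b+1}M)$, $b\in\ZZ$, the function $n_a$ climbs from $0$ to $w_a$ by steps of size one, and for $a\neq a'$ the steps of $n_a$ and $n_{a'}$ occur at different points.
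\end{enumerate}
\end{lemma}
\begin{proof}
(1) The monodromy of $P$ at infinity is an $rM$-cycle. Hence $\End(P_*\QQ)$ embeds in $\QQ[\ZZ/rM]$, the sheaf $P_*\CC$ is multiplicity free, and $\mc H(f)$ is a direct factor of $\End(P_*\QQ)$. By adjunction, $\dim\mc H(f)=\sum_{\xi^M=1}\dim\Hom(\xi^*\mc V,\mc V)$. Counting the components of a fibre product gives
\begin{equation}\label{eq:nu}
\nu_f(\xi)=\dim\Hom(\xi^*f_*\QQ,f_*\QQ)=1+\dim\Hom(\xi^*\mc V,\mc V).
\end{equation}
It remains to see that $\nu_f(\xi)>1$ implies $\xi^M=1$. The monodromy of $\mc V$ at infinity has distinct eigenvalues and is not changed by $\xi^*$. So if $\nu_f(\xi)>1$, some constituent of $\mc V_\CC$ is isomorphic to its own pullback by $\xi$. Every constituent of $\mc V_\CC$ is non-trivial and unramified at $0$, so it has between $1$ and $d$ singular points in $\GG_m$. These are permuted by $\xi$, which therefore has order at most $d$.

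(2) The function $y^M$ identifies $C^\circ$ with the fibre product of $P$ and $[\ell]$. For a non-trivial character $\chi$ of $\mu_\ell$, with Kummer sheaf $L_\chi$, the sheaf $[M]_*\CC\otimes L_\chi$ has no cohomology. Thus
\[
H^1(C,\CC)=\bigoplus_{\chi\ne1}\bigoplus_aH^1(\GG_m,\mc W_a\otimes L_\chi).
\]
By the Euler characteristic formula, the dimension $w_a$ of a summand is the sum of the drops in rank of $\mc W_a$ at the points of $\GG_m$. It is positive, since $[M]^*\mc W_a$ is a summand of $\bigoplus_\xi\xi^*\mc V_\CC$ and so is singular somewhere on $\GG_m$. Hence $E\otimes\mc H(f)$ acts faithfully. The action is algebraic, because $\End(P_*\QQ)$ is spanned by the components of the curve $P(x)=P(x')$, and these give correspondences on $C$ by base change.

(3) Fix $0\le b<M$, and let $\Omega_k$ be the span of the forms $x^{i-1}f^b\mathrm dx$, $1\le i\le k$. On a component of $P(x)=P(x')$ the ratio $f(x)/f(x')$ is constant, and both projections are finite and unramified over infinity. So pullback followed by trace preserves each $\Omega_k$. Multiplication by $P^{-\gamma}$ identifies $\Omega_k$ with $F_k(M\gamma-b)$, compatibly with the correspondences. By \eqref{eq:hodge}, we may take for $n_a(\gamma)$ the dimension of the $a$-part of $\Omega_k$ when $k/r<M\gamma-b<(k+1)/r$. The assertions follow, since $\dim\Omega_k=k$.
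\end{proof}

\subsection*{Reduction modulo $p$}
Fix a homomorphism $\QQ\to\ol\QQ_p^\times$, $c\mapsto p^c$, with $p^1=p$. The $p^c$ generate a totally ramified extension of $\QQ_p$. So there is $\sigma\in\Gal(\ol\QQ_p/\QQ_p)$ which fixes all of them and induces the $p$-th power map on the residue field. Put $\varpi:=p^{1/(e\cdot r!)^2}$.

A \textbf{cluster} is a set $s$ of at least two roots of $f$ cut out by a $p$-adic disc. Let $|p^{\delta_s}|$ be its diameter. Choose $x_s^0\in s$ and define a coordinate $x_s$ by $x=x_s^0+p^{\delta_s}x_s$. In this coordinate the roots in $s$ fall into $m_s\ge2$ residue classes. Let $\omega_{s,1},\dots,\omega_{s,m_s}$ be the Teichm\"uller representatives of these classes, and let $k_{s,i}$ be the number of roots in the $i$-th class. The clusters are the internal vertices of a tree with $r$ leaves, so $\sum_s(m_s-1)=d$. We can write
\begin{equation}\label{eq:factor}
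f=p^{v_s}g_s\cdot(1+h_s),\qquad g_s=u_s\prod_i(x_s-\omega_{s,i})^{k_{s,i}},
\end{equation}
where $v_s\in\QQ$, $u_s$ is a root of unity of order prime to $p$, and
\begin{equation}\label{eq:h}
1+h_s=(1-\varpi z_s)\prod_{\rho\in s}\Big(1-\frac{\varpi z_{s,\rho}}{x_s-\omega_{s,i(\rho)}}\Big)\prod_{\rho\notin s}(1-\varpi z_{s,\rho}x_s),\qquad |z_s|,|z_{s,\rho}|\le1 .
\end{equation}
Here $\rho$ runs over the roots of $f$, and $i(\rho)$ is the residue class of $\rho$. Indeed, the coefficients and roots of $f$ generate an extension of $\QQ_p^{\rm nr}$ of degree $e_1\le e\cdot r!$. After adjoining $p^{1/e_1}$ the degree is at most $e_1^2$, so every element of absolute value less than $1$ has absolute value at most $|\varpi|$. This is our only use of the hypothesis on ramification.

For $t\ge0$ put $f_t:=\sigma^{-t}(f)$. We obtain the data \eqref{eq:factor} for $f_t$ by applying $\sigma^{-t}$ to those for $f$, and we denote them by $g_{t,s}$ and $h_{t,s}$. For $\alpha\in\mc Q_\ell$ put
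\[
D_\alpha(f):=\bigoplus_sH_\alpha(g_s),
\]
with coefficients in $\ol\QQ_p$. The curve $y_s^\ell=g_s$, $y_s\ne0$, has a smooth proper model with \'etale boundary, so its de Rham and Monsky--Washnitzer cohomologies agree \cite{BC}. Thus overconvergent forms have classes in $H_\alpha(g_s)$.

\begin{lemma}\label{lem:frob}
Let $\alpha\in\mc Q_\ell$, $t\ge0$ and $q:=p^t$. The following maps are isomorphisms:
\begin{align*}
R&:H_\alpha(f)\to D_\alpha(f), & \theta f^{-\alpha}\mathrm dx&\mapsto\big(p^{-v_s\alpha}\,\theta\,(1+h_s)^{-\alpha}g_s^{-\alpha}\mathrm dx\big)_s,\\
\Phi_t&:D_\alpha(f)\to D_{q\alpha}(f_t), & \theta(x_s)g_s^{-\alpha}\mathrm dx_s&\mapsto\theta(x_s^q)\Big(\frac{g_s(x_s^q)}{g_{t,s}(x_s)^q}\Big)^{-\alpha}g_{t,s}^{-q\alpha}\,\mathrm d(x_s^q).
\end{align*}
The isomorphism $R^{-1}\Phi_tR:H_\alpha(f)\to H_{q\alpha}(f_t)$ carries $\mc E_\alpha(f)$ to $\mc E_{q\alpha}(f_t)$.
\end{lemma}
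\begin{proof}
We work over a sufficiently large finite extension of $\QQ_p$. Put $y=p^{v_s/\ell}y_s$. The equation $y_s^\ell=p^{-v_s}f$, with $y_s$ inverted, defines a smooth model $\mc C_s$ of $C^\circ$. Its special fibre is open in the smooth projective curve $\ol C_s:y_s^\ell=\ol g_s$, of genus $\frac12(\ell-1)(m_s-1)$. These genera are positive and add up to the genus of $C$. So the $\ol C_s$ are components of the stable reduction, and $J$ has good reduction $\ol J=\prod_s\operatorname{Jac}(\ol C_s)$; see also \cite{BW}.

By the N\'eron mapping property, the Abel--Jacobi map extends to $\mc C_s$. On the special fibre it is, up to translation, the Abel--Jacobi map of $\ol C_s$. The specialization map from de Rham to rigid cohomology is functorial for smooth schemes, and it is an isomorphism for smooth proper ones \cite{BCF,BO}. Hence restriction to the $\mc C_s$ identifies $H^1_{\rm dR}(C)$ with $H^1_{\rm rig}(\ol J)=\bigoplus_sH^1_{\rm rig}(\ol C_s)$, compatibly with endomorphisms. Removing the branch points does not change the non-trivial eigenspaces. Finally, multiplying $y_s$ by $(1+h_s)^{1/\ell}$ identifies the weak completion of $\mc C_s$ with that of $y_s^\ell=g_s$. This gives $R$.

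Let $J_t$ be the Jacobian attached to $f_t$. Since $J=\sigma^t(J_t)$, we have $\ol J=\ol J_t^{(q)}$. The relative Frobenius $\ol J_t\to\ol J$ is an isogeny, and it intertwines the reductions of $\varphi$ and $\sigma^t(\varphi)$ for each $\varphi\in\End(J_t)$. So it matches the two copies of $E$, and hence their centralizers. On components it is $(x_s,y_s)\mapsto(x_s^q,y_s^q)$. Lifting this map by $x_s\mapsto x_s^q$ gives $\Phi_t$.
\end{proof}

\section{A continuation result}\label{sec:cont}

The matrices of $R$ and $\Phi_t$ involve the denominators $k\alpha+n$, whose zeros are dense in $\ZZ_p$. We therefore use a restricted notion of continuity. For $0<c\le1$ put
\[
\mc D_c:=\{\alpha\in\mc Q:\ |k\alpha+n|\ge c(1+|n|_\infty)^{-3}\ \text{ for all }1\le k\le r,\ n\in\ZZ\}.
\]
Let $\mc A$ be an affinoid algebra over $\QQ_p(\varpi)$, with a residue norm $\|\cdot\|$ and unit ball $\mc A^\circ$. We call a function $G:\mc Q\to\mc A$ \textbf{regular} if its restriction to each $\mc D_c$ is $p$-adically continuous. Regular functions form a ring. The main result of this section is the following.

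\begin{proposition}\label{prop:cont}
Let $G_1,\dots,G_N:\mc Q\to\mc A$ be regular and let $\eta>0$. There is a constant $\ell_1$, depending only on these data, with the following property. Let $z$ be a $\ol\QQ_p$-point of $\mc A$, let $b_i\in\ol\QQ_p$ and $c_i\in\QQ$, and put
\begin{equation}\label{eq:psi}
\Psi(\alpha)=\sum_{i=1}^Nb_i\,p^{c_i\alpha}\,G_i(\alpha)(z).
\end{equation}
If $\Psi$ vanishes on $\mc Q_\ell\cap I$ for a prime $\ell\ge\ell_1$ and an interval $I\subset(0,1)$ of length $\eta$, then $\Psi$ vanishes on $\mc Q$.
\end{proposition}

We first approximate a given exponent by one with a large denominator and a prescribed real position.

\begin{lemma}\label{lem:approx}
For each $\alpha\in\mc Q$ there is $c>0$ such that $\alpha\in\mc D_c$ and the following holds. Given $u\ge1$ and $\eta>0$, for all large primes $\ell$, every interval $I\subset(0,1)$ of length $\eta$ contains some $\beta\in\mc Q_\ell\cap\mc D_c$ with $|\beta-\alpha|\le p^{-u}$.
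\end{lemma}
\begin{proof}
Write $\langle n\rangle:=1+|n|_\infty$. A non-zero integer $m$ satisfies $|m|\ge1/|m|_\infty$. So there is $c_0\in(0,1]$ with $|k\alpha+n|\ge c_0/\langle n\rangle$ for all $1\le k\le r$ and $n\in\ZZ$. Take $c:=c_0/(6r^2)$.

Consider the $\beta=j/\ell\in I$ with $j\equiv\ell\alpha\pmod{p^u}$. Their numerators form an arithmetic progression with $L\ge\eta\ell p^{-u}-1$ terms. We count those which violate the inequality indexed by $(k,n)$ in the definition of $\mc D_c$.

If $\langle n\rangle<c_0p^u$, then $|k\beta+n|=|k\alpha+n|$ and there is no violation. Also $|k\beta+n|=|kj+n\ell|\ge1/(r\ell\langle n\rangle)$, so only $O(\sqrt\ell)$ pairs $(k,n)$ can give one. For each remaining pair, the violating $\beta$ lie in a $p$-adic disc of radius $rc\langle n\rangle^{-3}$, so there are at most $1+Lp^urc\langle n\rangle^{-3}$ of them. Since $\sum_{\langle n\rangle\ge y}\langle n\rangle^{-3}\le3/y$, the total is at most
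\[
O(\sqrt\ell)+3r^2cL/c_0=O(\sqrt\ell)+L/2 .
\]
This is less than $L$ for large $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cont}]
After scaling $\Psi$ we have $|b_i|\le1$. Adjoin variables $Y_1,\dots,Y_N$ to $\mc A$ and replace $G_i$ by $Y_iG_i$. The $b_i$ then become coordinates of $z$, so we may assume that $b_i=1$.

For $T\subset\{1,\dots,N\}$ put $G_T:=\sum_{i\in T}G_i$, and let $\mf a_T\subset\mc A$ be the ideal generated by all values of $G_T$. The ring $\mc A$ is Noetherian and its ideals are closed \cite[\S6.1.1]{BGR}. Choose $\alpha_1,\dots,\alpha_m\in\mc Q$ such that the $G_T(\alpha_j)$ generate $\mf a_T$ for every $T$. By the open mapping theorem there is $\varepsilon>0$ such that each element of $\mf a_T$ of norm at most $\varepsilon$ equals $\sum_j\lambda_jG_T(\alpha_j)$ with $\|\lambda_j\|\le\frac12$.

By Lemma~\ref{lem:approx} and regularity, there is $\ell_1$ such that for $\ell\ge\ell_1$ every subinterval of $(0,1)$ of length $\eta/N^2$ contains $\beta_1,\dots,\beta_m\in\mc Q_\ell$ with $\|G_T(\beta_j)-G_T(\alpha_j)\|\le\varepsilon$ for all $T$ and $j$. These differences lie in $\mf a_T$. Hence, for every point $z$,
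\begin{equation}\label{eq:relative}
|G_T(\beta_j)(z)-G_T(\alpha_j)(z)|\le\tfrac12\mu_T,\qquad\text{where }\ \mu_T:=\max_j|G_T(\alpha_j)(z)| .
\end{equation}

Now partition the indices according to the value of $c_i$, so that $\Psi(\alpha)=\sum_Tp^{c_T\alpha}G_T(\alpha)(z)$ with distinct $c_T$. If $\mu_T=0$ for every part $T$, then $\Psi$ vanishes on $\mc Q$. Otherwise consider the real exponential functions $\alpha\mapsto|p|^{c_T\alpha}\mu_T$ with $\mu_T\neq0$. Any two of them agree at no more than one point. So $I$ has a subinterval of length $\eta/N^2$ on which one of them, indexed by $T_0$, is strictly the largest. Choose the $\beta_j$ in this subinterval, and choose $j$ with $|G_{T_0}(\alpha_j)(z)|=\mu_{T_0}$. By \eqref{eq:relative}, the term indexed by $T_0$ in $\Psi(\beta_j)$ is strictly larger than all the others. Thus $\Psi(\beta_j)\ne0$, a contradiction.
\end{proof}

The next lemma provides the regular functions that we need.

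\begin{lemma}\label{lem:regular}
Let $\omega_1,\dots,\omega_m\in\mc A^\circ$ have differences invertible in $\mc A^\circ$. Let $g=\prod(x-\omega_i)^{k_i}$ with $k_i\ge1$ and $\sum k_i\le r$, and put $\mc B:=\mc A^\circ[x,1/g]$. Let $\theta\in\mc B$, $h\in\varpi\mc B$, $u,v\in\ZZ$, and let $q$ be a power of $p$. Then there are regular functions $G_i$ such that, for all $\alpha\in\mc Q$ and at every point of $\mc A$,
\[
\theta\,(1+h)^{u\alpha+v}g^{-q\alpha}\,\mathrm dx=\sum_{i=1}^{m-1}G_i(\alpha)\,\frac{g^{-q\alpha}\,\mathrm dx}{x-\omega_i}\qquad\text{in }H_{q\alpha}(g).
\]
\end{lemma}
\begin{proof}
Let $\alpha\in\mc D_c$, $\gamma:=q\alpha$ and $\nabla:=\mathrm d-\gamma\,\mathrm dg/g$. Treating the cases $q\mid n$ and $q\nmid n$ separately, we get $|k\gamma+n|\ge q^{-1}c(1+|n|_\infty)^{-3}$ for $1\le k\le r$.

Suppose first that $h=0$, and that $\theta\,\mathrm dx$ has poles of order at most $n$. With $w=x-\omega_i$, the symbol $g^{-\gamma}$ is a constant multiple of $w^{-k_i\gamma}U(w)$. Here $U\in1+w\mc A^\circ[[w]]$, because $\gamma\in\ZZ_p$. Write $\theta U=\sum_je_jw^j$. Then
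\[
U^{-1}\sum_j\frac{e_j\,w^{j+1}}{j+1-k_i\gamma}
\]
is a formal $\nabla$-primitive of $\theta\,\mathrm dx$. Its polar part has norm $O((n+1)^3)$, uniformly on $\mc D_c$. The same holds at infinity, with $w=1/x$ and with $-\sum k_i$ in place of $k_i$. Let $\phi$ be the sum of all these polar parts. Then $\theta\,\mathrm dx-\nabla\phi$ has only simple poles, and its residues have norm $O((n+1)^3)$. The relation $\nabla1=-\gamma\sum k_i\,\mathrm dx/(x-\omega_i)$ removes the last residue. The resulting $G_i(\alpha)$ have norm $O((n+1)^3)$. They are polynomials in $\alpha$ and finitely many $(k\gamma+j)^{-1}$, so they are continuous on $\mc D_c$.

In general, expand $\theta(1+h)^{u\alpha+v}=\sum_n\binom{u\alpha+v}{n}\theta h^n$. The $n$-th term lies in $\varpi^n\mc B$ and has poles of order $O(n+1)$. Its coordinates and its function $\phi$ therefore have norm $O((n+1)^3|\varpi|^n)$. So the coordinates sum uniformly on $\mc D_c$, and the functions $\phi$ sum to an overconvergent function.
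\end{proof}

Since $\dim H_\alpha(g_s)=m_s-1$, the lemma also shows that the forms $g_s^{-\alpha}\mathrm dx_s/(x_s-\omega_{s,i})$, $i<m_s$, are a basis of $D_\alpha(f)$. We use this basis from now on.

The tree of clusters has only finitely many possible shapes. Fix one, and let $\mc P$ be the set of all $f$ of that shape, over all fields $K$ as in Setup~\ref{setup}. We call a function $\Psi:\mc P\times\mc Q\to\ol\QQ_p$ \textbf{admissible} if there are $\mc A$ and regular $G_1,\dots,G_N$, \emph{independent of $f$}, such that each $\Psi(f,\cdot)$ has the form \eqref{eq:psi}. The point $z$ and the numbers $b_i,c_i$ may depend on $f$. Taking completed tensor products of affinoid algebras, we see that admissible functions form a ring.

\begin{corollary}\label{cor:adm}
Fix $t\ge0$, $b\in\ZZ$ and $1\le i\le d$, and put $q=p^t$. The matrix entries of $\Phi_t$, and the coordinates of $R(x^{i-1}f_t^{\,b-q\alpha}\mathrm dx)\in D_{q\alpha}(f_t)$, are admissible functions of $(f,\alpha)$.
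\end{corollary}
\begin{proof}
Regard the numbers $\omega_{s,j}$, $z_s$, $z_{s,\rho}$ attached to $f_t$ as variables of norm at most one, with $|\omega_{s,j}-\omega_{s,j'}|=1$ for $j\ne j'$. This defines $\mc A$.

The $s$-component of $R(x^{i-1}f_t^{\,b-q\alpha}\mathrm dx)$ is $p^{-qv_s\alpha}$ times a linear combination of the forms $x_s^jg_{t,s}^b(1+h_{t,s})^{b-q\alpha}g_{t,s}^{-q\alpha}\mathrm dx_s$, $0\le j<i$, with coefficients independent of $\alpha$. Lemma~\ref{lem:regular} applies to these forms by \eqref{eq:h}.

The Teichm\"uller numbers attached to $f$ are the $q$-th powers of those attached to $f_t$. So $g_s(x_s^q)/g_{t,s}(x_s)^q=1+h$ with $h\in p\mc B$. Each $x_s^q-\omega_{s,j}^q$ divides $g_s(x_s^q)$, so its inverse lies in $(1+h)^{-1}\mc B$. Thus $\Phi_t$ sends a basis vector to a form $\theta(1+h)^{-\alpha-1}g_{t,s}^{-q\alpha}\mathrm dx_s$ with $\theta\in\mc B$, and the lemma applies again.
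\end{proof}

\section{The centralizer of the cyclotomic field}\label{sec:centralizer}

By \eqref{eq:hodge}, the algebra $\mc E_\alpha(f)$ preserves one step of one flag. We now show that for suitable exponents it preserves many full flags.

\begin{proposition}\label{prop:flags}
Let $N,B\ge1$. Suppose that $\ell$ is large in terms of $r,p,e,N,B$. Then for every $f$ as in Setup~\ref{setup} there is $t\ge0$, and there are at least $B$ numbers $\beta\in\mc Q_\ell$, such that $\mc E_\beta(f_t)$ preserves the flags $F_\bullet(\beta+n)$ for all $0\le n\le N$.
\end{proposition}
\begin{proof}
We may assume that $f\in\mc P$. For a triple $\lambda=(t,b,k)$ with $t\ge0$, $b\in\ZZ$ and $0\le k\le d$, put
\[
I_\lambda:=\Big\{\alpha\in\RR:\frac kr<p^t\alpha-b<\frac{k+1}r\Big\},\qquad U_\lambda(\alpha):=\Phi_t^{-1}R\big(F_k(p^t\alpha-b)\big)\subset D_\alpha(f).
\]
Here the flag is that of $f_t$, and $U_\lambda(\alpha)$ is defined for all $\alpha\in\mc Q$. We let $\mc E_\alpha(f)$ act on $D_\alpha(f)$ through $R$. By \eqref{eq:hodge} and Lemma~\ref{lem:frob},
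\begin{equation}\label{eq:preserve}
\mc E_\alpha(f)\text{ preserves }U_\lambda(\alpha)\quad\text{if }\alpha\in\mc Q_\ell\cap I_\lambda .
\end{equation}

For each open interval $I\subset(0,1)$ fix $t$ and $b$ such that $p^tI-b\supset(-N,1)$. Call the triples $(t,b-n,k)$, with $0\le n\le N$ and $0\le k\le d$, the \emph{successors} of $I$. Each successor $\lambda$ satisfies $I_\lambda\subset I$. A \emph{chain} is a sequence $\Lambda=(\lambda_1,\dots,\lambda_m)$, $0\le m\le d^2$, in which $\lambda_1$ is a successor of $(0,1)$ and $\lambda_{i+1}$ is a successor of $I_{\lambda_i}$. Put $I_\Lambda:=I_{\lambda_m}$, or $I_\Lambda:=(0,1)$ if $m=0$. There are finitely many chains, and they depend on neither $f$ nor $\ell$. Define
\[
S_\Lambda(\alpha):=\{\psi\in\End D_\alpha(f):\psi\text{ preserves every }U_{\lambda_i}(\alpha)\},\qquad s(\Lambda):=\min_{\alpha\in\mc Q}\dim S_\Lambda(\alpha).
\]

The space $U_\lambda(\alpha)$ is spanned by the first $k$ columns of an invertible matrix $Q$, namely the adjugate of $\Phi_t$ times the matrix of $R$ on the basis attached to $p^t\alpha-b$. By Corollary~\ref{cor:adm}, the entries of $Q$ are admissible. An endomorphism $\psi$ preserves $U_\lambda(\alpha)$ if and only if the lower left block of $\operatorname{adj}(Q)\psi Q$ vanishes. So $S_\Lambda(\alpha)$ is the kernel of a matrix with admissible entries. Apply Proposition~\ref{prop:cont} to all minors of these finitely many matrices, and cut each $I_\Lambda$ into $B$ equal parts. For $\ell$ larger than a bound independent of $f$, we find that each minimum $s(\Lambda)$ is attained at no fewer than $B$ points of $\mc Q_\ell\cap I_\Lambda$.

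Now fix $f$. Starting from the empty chain, append successors for as long as this can lower $s$. Since $1\le s\le d^2$, we reach a chain $\Lambda$ of length less than $d^2$ such that $s(\Lambda,\lambda)=s(\Lambda)$ for every successor $\lambda=(t,b-n,k)$ of $I_\Lambda$. Let $\alpha\in\mc Q_\ell\cap I_\Lambda$ be a point at which $s(\Lambda)$ is attained. Then
\[
\dim S_{(\Lambda,\lambda)}(\alpha)\ge s(\Lambda,\lambda)=s(\Lambda)=\dim S_\Lambda(\alpha),
\]
so $S_{(\Lambda,\lambda)}(\alpha)=S_\Lambda(\alpha)$. By \eqref{eq:preserve} this space contains $\mc E_\alpha(f)$. Therefore $\mc E_\alpha(f)$ preserves $U_\lambda(\alpha)$ for every successor $\lambda$, whether or not $\alpha$ lies in $I_\lambda$. By Lemma~\ref{lem:frob}, this is the assertion for $\beta=p^t\alpha-b$.
\end{proof}

The next statement is purely algebraic.

\begin{proposition}\label{prop:mellin}
There is $B_0=B_0(r)$ with the following property. Let $f\in\CC[x]$ be separable of degree $r$. For all but at most $B_0$ numbers $\beta_0\in\CC\smallsetminus\frac1r\ZZ$, every semisimple subalgebra of $\End H_{\beta_0}(f)$ which preserves the flags $F_\bullet(\beta_0+n)$, $0\le n\le d^2$, has dimension at most $\kappa(f)$.
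\end{proposition}
\begin{proof}
Let $\beta$ be an indeterminate and let $H:=H_\beta(f)$, a vector space over $\CC(\beta)$. The substitution $\beta\mapsto\beta+1$ defines a semilinear bijection
\[
\tau:H\to H,\qquad\theta(x,\beta)f^{-\beta}\mathrm dx\mapsto\theta(x,\beta+1)f^{-\beta-1}\mathrm dx,
\]
which sends $F_\bullet(\beta+n)$ to $F_\bullet(\beta+n+1)$. Let $S_N\subset\End H$ be the algebra preserving these flags for $0\le n\le N$. For some $N\le d^2$ we have $S_N=S_{N+1}\subset\tau S_N\tau^{-1}$, and the inclusion is an equality by dimension. So $S:=S_{d^2}=S_N$ is normalized by $\tau$.

The algebra $S$ consists of triangular matrices. If $\mf n$ is its radical, then $S/\mf n\cong\CC(\beta)^m$, where $m$ is the number of distinct characters of $S$ on the diagonal. We claim that $m\le\kappa(f)$.

Conjugation by $\tau$ permutes the $m\le d$ primitive idempotents of $S/\mf n$, so $\tau^M$ fixes them. They split $\bigoplus_i\mf n^iH/\mf n^{i+1}H$ into $m$ non-zero $\tau^M$-stable subspaces. Hence $m$ is at most the length of $H$ as a module over $\CC(\beta)\langle\tau^{\pm M}\rangle$.

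To bound this length, put $T:=\tau^{-M}$ and $T\partial_T:=\beta/M$. This identifies $\CC[\beta]\langle\tau^{\pm M}\rangle$ with the ring of differential operators on $\GG_m$. The module
\[
\mc N:=\CC[x,1/f,\beta]f^{-\beta}\mathrm dx\ \big/\ \mathrm d\big(\CC[x,1/f,\beta]f^{-\beta}\big)
\]
is the direct image of the $D$-module $\mc O_X$ under $P=f^M$, as computed by the relative de Rham complex (cf.\ \cite{LS}). Moreover $H=\mc N\otimes_{\CC[\beta]}\CC(\beta)$. Under the Riemann--Hilbert correspondence, $\mc N$ corresponds to $P_*\CC[1]$. By Lemma~\ref{lem:hecke}(1), it is thus a sum of $M$ Kummer modules and $\kappa(f)$ other simple modules. A Kummer module is spanned by eigenvectors of $T\partial_T$, so it vanishes after tensoring with $\CC(\beta)$. The Ore localization of a simple module is simple or zero. So $H$ has length at most $\kappa(f)$, which proves the claim.

It remains to specialize. By Lemma~\ref{lem:basis}, $S$ is the kernel of a matrix over $\CC(\beta)$ whose entries have bounded degree and have poles only in $\frac1r\ZZ$. Choose a non-zero minor of maximal size. It has at most $B_0(r)$ zeros. At any other $\beta_0\notin\frac1r\ZZ$, Cramer's rule shows that the algebra preserving the flags is spanned by specializations of elements of $S$. So this triangular algebra has at most $m$ distinct diagonal characters. A semisimple subalgebra meets its radical trivially, and hence has dimension at most $m$.
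\end{proof}

\begin{corollary}\label{cor:centralizer}
If $\ell$ is large in terms of $r,p,e$, then $\mc E(f)=E\otimes\mc H(f)$ for all $f$ as in Setup~\ref{setup}.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:flags} with $N=d^2$ and $B=B_0+1$. The algebras and flags in its conclusion are defined over $\ol\QQ$, so Proposition~\ref{prop:mellin} gives $\dim_E\mc E(f_t)\le\kappa(f_t)$. Since $f_t$ is a Galois conjugate of $f$, the same inequality holds for $f$. We conclude by Lemma~\ref{lem:hecke}(2).
\end{proof}

\section{Proof of Theorem~\ref{thm:end}}\label{sec:end}

We still have to exclude maps between different eigenspaces of $E$. Their Hodge numbers suffice for this. By a \emph{step function} we mean a function on $\RR/\ZZ$ which is locally constant outside a finite set. Its \emph{jumps} are the points where the two one-sided limits differ.

\begin{lemma}\label{lem:step}
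Let $\varphi,\varphi'$ be step functions with the same number $N\ge1$ of jumps, and let $\ell$ be a sufficiently large prime. If $\gamma,\gamma'\in\RR/\ZZ$ have order $\ell$ and $\varphi(u\gamma)=\varphi'(u\gamma')$ for all $u\in\FF_\ell^\times$, then $\gamma'=\pm\gamma$.
\end{lemma}
\begin{proof}
Suppose that there are counterexamples for infinitely many $\ell$, and let $\Gamma_\ell\subset(\RR/\ZZ)^2$ be generated by $(\gamma,\gamma')$. After passing to a subsequence, each character of $(\RR/\ZZ)^2$ is either trivial on almost all $\Gamma_\ell$ or non-trivial on almost all of them. The characters of the first kind form a subgroup of $\ZZ^2$, which is saturated because the orders $\ell$ are primes tending to infinity. It contains none of $(1,0)$, $(0,1)$, $(1,\pm1)$. Let $Z$ be the subtorus which it annihilates. By Weyl's criterion, the $\Gamma_\ell$ equidistribute in $Z$. So $\varphi(x)=\varphi'(x')$ at every $(x,x')\in Z$ where both functions are locally constant.

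If $Z=(\RR/\ZZ)^2$, then $\varphi$ has no jumps, which is false. Otherwise $Z=\{(mx,m'x)\}$ for non-zero integers $m\ne\pm m'$. But $\varphi(mx)$ and $\varphi'(m'x)$ have $|m|_\infty N$ and $|m'|_\infty N$ jumps, a contradiction.
\end{proof}

For given $r$ there are only finitely many possibilities for the functions $n_a$ of Lemma~\ref{lem:hecke}. From now on $\ell>rM$ is large enough for Corollary~\ref{cor:centralizer}, and for Lemma~\ref{lem:step} to apply to all these functions and to their reductions modulo $w_a$. This defines $\ell_0(r,p,e)$.

Let $\ell'$ be any prime, and let $G$ be the identity component of the Zariski closure of the Galois image in $\GL(V)$, where $V:=H^1_{\text{\'et}}(J_{\ol\QQ},\ol\QQ_{\ell'})$. By Faltings \cite{Fa}, $G$ is reductive and its commutant is $\End(J)\otimes\ol\QQ_{\ell'}$. Fix $\ol\QQ\subset\ol\QQ_{\ell'}$ and decompose $V$ under the characters of $E\otimes\mc H(f)$, indexed as in Lemma~\ref{lem:hecke}:
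\[
V=\bigoplus_a\ \bigoplus_{\gamma\in\mc Q_\ell/\ZZ}V_{a,\gamma},\qquad\dim V_{a,\gamma}=w_a .
\]
By Corollary~\ref{cor:centralizer}, each $V_{a,\gamma}$ is an irreducible $G$-module.

By Sen's theorem \cite{Sen}, the Hodge--Tate decomposition at each place of $\ol\QQ$ above $\ell'$ is given by a cocharacter of $G$ over $\CC_{\ell'}$. We normalize it to have weights $0$ and $1$. As the embedding of the ground field into $\ol\QQ_{\ell'}$ varies, the multiplicities of the weight $1$ run through the Galois conjugates of the multiplicities in $H^0(J,\Omega^1)$. We use the conjugates under $\Gal(\ol\QQ/\QQ(\zeta_{rM}))$. This group fixes every $a$ and maps onto $\Gal(E/\QQ)$. So for each $u\in\FF_\ell^\times$ there is a cocharacter $\mu_u$ of $G$ such that
\begin{equation}\label{eq:sen}
\text{the weight $1$ of $\mu_u$ has multiplicity $n_a(u\gamma)$ on }V_{a,\gamma},\quad\text{for all }a,\gamma .
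\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
It suffices to show that the $G$-modules $V_{a,\gamma}$ are pairwise non-isomorphic. Suppose that $V_{a,\gamma}\cong V_{a',\gamma'}$, and let $w$ be the dimension. By \eqref{eq:sen}, $n_a(u\gamma)=n_{a'}(u\gamma')$ for all $u$. Both functions have $M(w+1)$ jumps, so $\gamma'=\pm\gamma$ by Lemma~\ref{lem:step}. The sign is not $-$, because $n_a(1/\ell)=0$ and $n_{a'}(-1/\ell)=w$. Hence $\gamma'=\gamma$. Since $\ell>rM$, the set $\mc Q_\ell$ meets every open interval of length $1/(rM)$. So $n_a$ and $n_{a'}$ have the same steps, and $a=a'$ by Lemma~\ref{lem:hecke}(3).
\end{proof}

\section{The Hodge, Tate and Mumford--Tate conjectures}\label{sec:mt}

We keep the notation of the previous section. The Rosati involution is complex conjugation on $E\otimes\mc H(f)$. So the polarization makes $V_{\ol a,-\gamma}$ dual to $V_{a,\gamma}$, up to a Tate twist. Let $L$ be the product of the groups $\SL(V_{a,\gamma})$, with one factor for each dual pair. It is the derived group of the centralizer of $\End(J)$ in the group of symplectic similitudes.

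\begin{proof}[Proof of Theorem~\ref{thm:mt}]
We have $G\subset\MT(J)\otimes\ol\QQ_{\ell'}$ by \cite{De}, and the two groups have the same connected centre by \cite[Theorem~1.3.1]{Va} or \cite[Corollary~2.11]{UY}. The derived group of $\MT(J)$ lies in $L$. So it is enough to prove that $\mf g:=\operatorname{Lie}G^{\rm der}$ equals $\operatorname{Lie}L$.

Each $n_a$ takes the value $1$ on an interval of length $1/(rM)$. By \eqref{eq:sen}, the image of $G$ in $\GL(V_{a,\gamma})$ therefore contains a conjugate of $\{\operatorname{diag}(z,1,\dots,1)\}$. A connected irreducible subgroup of $\GL_w$ with this property is $\GL_w$ \cite[Proposition~5]{Se}. Hence $\mf g$ maps onto each $\mf{sl}(V_{a,\gamma})$. When $w_a\ge2$, this map factors through exactly one simple factor of $\mf g$. We must show that different dual pairs give different simple factors.

Suppose that $V_{a,\gamma}$ and $V_{a',\gamma'}$ give the same factor, so that both have the same dimension $w\ge2$. Replacing the second by its dual if necessary, we may assume that they are isomorphic as $\mf g$-modules. As $G$-modules they then differ by a character. So their weights under $\mu_u$ differ by a constant. Either the multiplicities of the weight $1$ agree, or both lie in $\{0,w\}$. In both cases
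\[
n_a(u\gamma)\equiv n_{a'}(u\gamma')\pmod w\qquad\text{for all }u\in\FF_\ell^\times .
\]
Modulo $w$, the jumps of these two functions are precisely their $Mw$ upward steps. So $\gamma'=\pm\gamma$ by Lemma~\ref{lem:step}. If $\gamma'=\gamma$, then $n_a$ and $n_{a'}$ have the same steps, so $a'=a$. If $\gamma'=-\gamma$, we use the identity $n_{a'}(-u\gamma)=w-n_{\ol{a'}}(u\gamma)$. It shows that $n_a$ and $n_{\ol{a'}}$ have the same steps, so $a'=\ol a$. In either case the dual pairs coincide. This proves the Mumford--Tate conjecture.

Now let $f$ be non-exceptional, so that $L$ is the special unitary group. Compose the $\mu_u$ with the determinants on the eigenspaces of $E$. We obtain the $\FF_\ell^\times$-translates of the vector $(\lfloor rj/\ell\rfloor)_{0<j<\ell}$. The dimension of their span is the number of characters $\chi$ of $\FF_\ell^\times$ for which
\[
\sum_{j=1}^{\ell-1}\chi(j)\Big\lfloor\frac{rj}\ell\Big\rfloor=\big(r-\ol\chi(r)\big)\sum_{j=1}^{\ell-1}\chi(j)\frac j\ell
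\]
is non-zero. This holds for the trivial character. It also holds for odd $\chi$, since the last sum is then $-L(0,\chi)\ne0$. So the centre of $G$ has dimension at least $(\ell+1)/2$. That is the dimension of the centre of the group of unitary similitudes with rational multiplier. Hence $\MT(J)$ is this group, and $\Hg(J)$ is the unitary group.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By Theorem~\ref{thm:mt}, Tate classes on powers of $J$ are linear combinations of Hodge classes. So it suffices to prove the Hodge conjecture.

(1) The endomorphism algebra of $J$ is a field, and $\Hg(J)$ is its full centralizer in the symplectic group. By \cite[Theorem~0]{Ri}, the Hodge classes on all powers of $J$ are then generated by divisor classes.

(2) We use the following statements. The Hodge conjecture holds for CM abelian varieties \cite{O1}. It also holds for the product of a CM abelian variety with the Jacobian of a very general abelian cover of curves of any given topological type \cite{O2}; see \cite{Sc} for the first results of this kind. We work with motives modulo homological equivalence, with coefficients in $\ol\QQ$.

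Consider first the determinant of an eigenspace in $H^1$ of a cyclic cover of curves. Together with its conjugates it forms a CM Hodge structure, which is locally constant in the family of all covers of that type. So, up to a Tate twist, this Hodge structure is a summand of the cohomology of a fixed CM abelian variety. By \cite{O2}, the inclusion and the projection are algebraic for a very general cover. By specialization they are algebraic for every cover. Hence such a determinant is a CM motive, that is, a twist of a summand of the motive of a CM abelian variety.

Let $Y\to\mathbb P^1$ be the Galois closure of $P:C\to\mathbb P^1$, with group $\Gamma$. The algebra $E\otimes\mc H(f)$ acts by correspondences over $\mathbb P^1$. So the motive underlying $V_{a,\gamma}$ is $\Hom_\Gamma(\rho,h^1(Y))$ for a representation $\rho$ of $\Gamma$. By Brauer's induction theorem, its determinant is a product of integral powers of determinants of the kind just considered. It is therefore a CM motive.

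By the first fundamental theorem for $\SL_w$, the $L$-invariants in the cohomology of a power of $J$ are spanned by the images, under algebraic correspondences, of tensor products of the lines $\det V_{a,\gamma}$ and Tate twists. The Hodge group acts on each such product by a character. So the Hodge classes are spanned by the images of the products on which this character is trivial. These products are CM motives spanned by Hodge classes, which are algebraic by \cite{O1}.
\end{proof}

\end{document}
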